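\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\ad}{ad}

\title[Bounded harmonic functions and polynomial growth]{Bounded harmonic functions on graphs quasi-isometric to a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which groups the Liouville property is forced by large scale geometry, in the sense that it holds on every bounded degree graph quasi-isometric to the group.

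Among connected locally compact groups, and among finitely generated elementary amenable or linear groups, we prove that these are exactly the groups of polynomial growth. Every other group in these classes is quasi-isometric to a graph with an infinite dimensional space of bounded harmonic functions.

In particular, adding edges of bounded length can destroy the Liouville property of any Cayley graph of the lamplighter group or of a lattice in $\mathrm{Sol}$. We prove the same for the first Grigorchuk group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Moser \cite{Moser} proved that Liouville's theorem on $\R^d$ survives any uniformly elliptic change of the Dirichlet form. The same robustness holds on every group of polynomial growth \cite{CSC,Del97}. On such groups the harmonic functions of a given polynomial growth also form a finite dimensional space \cite{CM,Del98}, a fact which Kleiner \cite{Kleiner} proved directly and turned into a new proof of Gromov's theorem \cite{Gromov}.

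One would like to recover polynomial growth from harmonic functions. Meyerovitch and Yadin \cite{MY} conjectured that a group has polynomial growth as soon as its harmonic functions of \emph{linear} growth form a finite dimensional space, and proved this for solvable groups and linear groups. Perl and Yadin \cite{PY} proved it for connected groups.

For invariant random walks, \emph{bounded} functions cannot do this job. Simple random walk has no non-constant bounded harmonic functions on polycyclic groups, on the lamplighter group $(\Z/2\Z)\wr\Z$, and on groups of subexponential growth \cite{Kai,KV,Avez}. But the proofs of these facts use the invariance of the walk, while Moser's theorem does not. The Liouville property is not a quasi-isometry invariant of graphs, by examples of T.~Lyons \cite{Lyons} and Benjamini \cite{Ben}; those examples are built from trees and are far from homogeneous. This leaves the following question.

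\begin{ques}\label{q:main}
For which groups $G$ is every bounded degree graph quasi-isometric to $G$ Liouville?
\end{ques}

This is the strongest form of the problem, raised in \cite{MY,PY} for invariant walks, of whether spaces of harmonic functions depend on the group alone. A conjecture in the opposite direction, for non-amenable groups, is due to Benjamini and Kozma \cite{BK}.

We answer Question \ref{q:main} for all the classes of groups treated in \cite{MY,PY}, and for all elementary amenable groups. In these classes Moser's theorem has a converse.

\subsection{Notation}

\subsubsection{Groups}
A compactly generated locally compact group carries the word metric of a compact generating set, which is well defined up to quasi-isometry. It has \textbf{polynomial growth} if the Haar measure of balls is bounded by a polynomial in the radius. Connected locally compact groups are always compactly generated.

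\subsubsection{Graphs}
All graphs are connected and have bounded degree. We write $d$ for the graph metric and $x\sim y$ for adjacency. For a set $U$ of vertices, $\partial U$ is the set of vertices of $U$ having a neighbor outside $U$. A map $a:X\to X$ has \emph{bounded displacement} if $\sup_x d(x,ax)<\infty$, and we put
$$\partial_aU=\{x\in U \ :\ ax\notin U\}.$$
A \textbf{thickening} of $X$ is a bounded degree graph obtained by adding edges to $X$, between vertices at uniformly bounded distance. It is quasi-isometric to $X$. Multiple edges are allowed in a thickening. They can be removed by subdividing every edge once, which affects neither the quasi-isometry type nor the dimension of the space of bounded harmonic functions.

\subsubsection{Laplacians and harmonic functions}
A \textbf{conductance} on $X$ is a bounded symmetric function $c:X\times X\to[0,\infty)$ with $c(x,y)\ge1$ for $x\sim y$ and $c(x,y)=0$ for $d(x,y)$ large. Its Laplacian is
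$$\Delta_cf(x)=\sum_y c(x,y)\big(f(x)-f(y)\big),$$
and its random walk $(Z_k)_k$ moves from $x$ to $y$ with probability proportional to $c(x,y)$. Simple random walks on thickenings correspond to integer valued conductances.

Let $\HF_k(X)$ be the space of functions which are harmonic for simple random walk on $X$ and grow at most like a polynomial of degree $k$. The graph is \textbf{Liouville} if the space $\HF_0(X)$ of bounded harmonic functions consists of constants.

\subsection{Main result: a converse to Moser's theorem}

\begin{thm}\label{thm:main}
Let $G$ be a connected locally compact group, or a finitely generated group which is elementary amenable or linear. Then the following statements are equivalent.
\begin{enumerate}
\item The growth of $G$ is polynomial.
\item On every graph $X$ quasi-isometric to $G$, positive harmonic functions are constant and $\dim\HF_k(X)<\infty$ for all $k$.
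\item Every graph quasi-isometric to $G$ is Liouville.
\item Every graph $X$ quasi-isometric to $G$ has $\dim \HF_0(X)<\infty$.
\end{enumerate}
\end{thm}

The new implication is $(4)\Rightarrow(1)$. We prove it for a class of graphs on which no group need act.

\begin{dfn}\label{dfn:focal}
A graph $X$ is \textbf{focal} if it carries a Lipschitz function $\theta:X\to\R$, the \emph{height}, and a pseudo-metric $\varrho$, with the following properties.
\begin{itemize}
\item[(F1)] For some $C$, we have $\varrho(x,y)\le Ce^{-\theta(x)}$ whenever $x\sim y$.
\item[(F2)] Some injection $b:X\to X$ of bounded displacement satisfies $\theta(bx)\ge\theta(x)+1$ for all $x$.
\item[(F3)] For every $s$ there is $R$ such that every ball of radius $R$ contains vertices $p,q$ with $\varrho(p,q)>s\,(e^{-\theta(p)}+e^{-\theta(q)})$.
\end{itemize}
\end{dfn}

The model is a non-abelian group of affine maps $z\mapsto e^{-\theta}z+\xi$ of the line, where $\varrho$ is the distance between translation parts. The name is borrowed from focal actions on hyperbolic spaces.

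The proof has four steps.

The \textbf{first step}, in Section \ref{sec:flows}, is a criterion for a given function $\Phi$ to be superharmonic for \emph{some} conductance. It suffices that $\Phi$ decreases along the orbits of an injection $a$ of bounded displacement, and that a weighted isoperimetric inequality holds.

The \textbf{second step} is the choice of $a$ on a focal graph. The walk will mostly follow the orbits of $a$, but it must occasionally slip along an edge of $X$. Accumulated slips could fill up a large F\o lner set, in which a reversible walk has no drift. We use the local lemma to find an injection whose orbits diverge from one another so reliably that the vertices reachable with few slips are sparse in every large ball.

The \textbf{third step} turns this sparseness into the isoperimetric inequality required in the first step. Together these steps give the following theorem, proved in Section \ref{sec:focal}.

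\begin{thm}\label{thm:focal}
Every focal graph $X$ has a thickening $X'$ with $\dim\HF_0(X')=\infty$. It also has a conductance whose walk has positive speed, in the sense that $\liminf_k\frac1k\E\, d(Z_0,Z_k)>0$.
\end{thm}

The \textbf{fourth step}, in Section \ref{sec:groups}, is algebraic.

\begin{lem}\label{lem:connected}
A connected locally compact group whose growth is not polynomial is quasi-isometric to a focal graph.
\end{lem}

\begin{lem}\label{lem:EA}
If a finitely generated elementary amenable group is not virtually nilpotent, then all of its Cayley graphs are focal.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$ is known. The group $G$ is quasi-isometric to a finitely generated nilpotent group \cite{Gromov}, or to a connected Lie group of polynomial growth \cite{MZ}. In such a group the volume of large balls is comparable to a power of the radius \cite{Gui}. Hence volume doubling and the Poincar\'e inequality hold at large scales, and they pass to every quasi-isometric graph \cite{CSC}. On a graph they imply the elliptic Harnack inequality, so that positive harmonic functions are constant, and they imply $\dim\HF_k<\infty$ \cite{Del97,Del98}.

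The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.

Suppose that (1) fails. If $G$ is connected or elementary amenable, then (4) fails by Lemmas \ref{lem:connected} and \ref{lem:EA} and Theorem \ref{thm:focal}. A finitely generated linear group which is not elementary amenable is non-amenable \cite{Tits}. Its Cayley graphs are then not Liouville \cite{KV}, and on a Cayley graph this forces $\dim\HF_0=\infty$, see \cite[Section 1]{MY}.
\end{proof}

\begin{rem}
The walks we construct are not invariant, and for polycyclic groups they cannot be. So Theorem \ref{thm:main} does not settle the conjectures of \cite{MY,PY} on invariant walks.
\end{rem}

\subsection{Intermediate growth}

The first step of the proof applies to some groups of subexponential growth as well.

\begin{thm}\label{thm:grig}
Every Cayley graph of the first Grigorchuk group has a thickening which is not Liouville.
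\end{thm}

This follows from a general criterion, Theorem \ref{thm:iso} in Section \ref{sec:grig}.

\subsection{Further questions}

We have not been able to answer Question \ref{q:main} for all finitely generated groups. Theorems \ref{thm:main} and \ref{thm:grig} suggest the following answer.

\begin{conj}
If every graph quasi-isometric to a finitely generated group is Liouville, then the group is virtually nilpotent.
\end{conj}

Both of our constructions need a height function as in (F2), and we do not know how to produce one in general. They also use conductances with a large upper bound, and edges longer than the original ones.

\begin{ques}
Is there $\eps>0$ such that the standard Cayley graph of the lamplighter group is Liouville for all edge weights in $[1,1+\eps]$?
\end{ques}

\begin{ques}
Is the left invariant metric on $\mathrm{Sol}$ bi-Lipschitz to a Riemannian metric having non-constant bounded harmonic functions?
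\end{ques}

\section{Superharmonic functions from flows}\label{sec:flows}

From now on $X$ is infinite, with degrees at most $D$.

\subsection{Choosing the conductance}

We first find a flow which runs downhill for $\Phi$, and then define the conductance as flow divided by potential drop. The same principle underlies Calabi's characterization of intrinsically harmonic forms \cite{Calabi}. The difficulty here is that every edge of $X$ must keep conductance at least $1$.

\begin{lem}\label{lem:flow}
For all integers $K,D\ge1$ there is $\delta>0$ with the following property. Let $a:X\to X$ be an injection with $d(x,ax)\le K$. Suppose that $\Phi:X\to\R$ and $W,w:X\to(0,\infty)$ satisfy:
\begin{itemize}
\item[(i)] $\Phi(x)-\Phi(ax)\ge W(x)$ and $w(x)\le\delta W(x)$ for all $x$;
\item[(ii)] $|\Phi(x)-\Phi(y)|\le KW(x)$ and $|W(x)-W(y)|\le Kw(x)$, whenever $y\sim x$ or $y=ax$;
\item[(iii)] $\sum_Uw\le K\sum_{\partial_aU}W+\delta\sum_{\partial U}W$ for every finite $U\subset X$.
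\end{itemize}
Then $\Delta_c\Phi\ge w$ for some conductance $c$.
\end{lem}

\begin{proof}
Let $L=4K$ and $M=2(K+1)DL$. Choose $\delta$ so that $3K\delta M\le1$ and $(1\pm K\delta)^{L+1}\in[\frac12,2]$. By (i) and (ii), $W$ changes by a factor of at most $2$ in $L+1$ moves along edges or along $a$.

\textbf{Step I: a flow.}
Let $U$ be finite. If $x\notin U$ and $ax\in U$, follow the orbit of $ax$ up to its first point in $\partial_aU$; there is one, because $\Phi$ strictly decreases along orbits. These orbit segments are disjoint, so (ii) gives
$$\sum_{x\notin U,\ ax\in U}W(x)\le2\sum_{\partial_aU}W+2K\sum_Uw .$$
With (iii) we get
\begin{equation}\label{eq:cut}
\sum_Uw+\sum_{x\notin U,\ ax\in U}W(x)\le5K^2\sum_{\partial_aU}W+3K\delta\sum_{\partial U}W .
\end{equation}

Form a network with an arc $x\to ax$ for each $x$, which must carry an amount in $[W(x),5K^2W(x)]$, and an arc $x\to y$ for each ordered pair $x\sim y$, which must carry an amount in $[0,3K\delta W(x)]$. We claim that it has a flow whose net outflow at every $x$ is at least $w(x)$.

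Hoffman's theorem \cite[Theorem 11.2]{Sch} says that a finite network has a circulation if, for every set of vertices, the lower bounds of the entering arcs sum to at most the upper bounds of the leaving arcs. Given a finite $V\subset X$, collapse $X\setminus V$ to one vertex $*$, and add arcs $*\to x$ with bounds $[w(x),\infty]$ for $x\in V$. Hoffman's condition follows from \eqref{eq:cut} for subsets of $V$, and is trivial for sets containing $*$. Letting $V$ increase to $X$ proves the claim by compactness.

Let $F(x)$ be the amount on the arc $x\to ax$. For $x\sim y$ let $E(x,y)=-E(y,x)$ be the net amount sent from $x$ to $y$ on arcs of the second kind.

\textbf{Step II: making it run downhill.}
Give each edge of $X$ conductance $1$, so that it carries the current $\Phi(x)-\Phi(y)$ from $x$ to $y$. We want the net outflows of $M$ times the flow of Step I. What remains to be sent is $MF(z)$ from each $z$ to $az$, and
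$$J(x,y)=ME(x,y)-\big(\Phi(x)-\Phi(y)\big)\le(K+1)W(x)$$
from $x$ to $y$, for each ordered pair $x\sim y$ with $J(x,y)>0$.

For each such pair, send $J(x,y)$ directly from $x$ to $a^Ly$ instead, and subtract $J(x,y)$ from the arcs $a^jy\to a^{j+1}y$, $0\le j<L$. This does not change any net outflow. The new arc runs downhill:
$$\Phi(x)-\Phi(a^Ly)\ge-KW(x)+\tfrac L2W(x)=KW(x).$$
Since $a$ is injective, an arc $z\to az$ suffers at most $DL$ subtractions, each at most $2(K+1)W(z)$. So the amount left on it lies in $[0,5K^2MW(z)]$.

Every arc now carries a non-negative amount, at most a constant times the drop of $\Phi$ along it. Add the quotient of these two numbers to the conductance between its endpoints. The result is a conductance $c$ with $\Delta_c\Phi\ge Mw\ge w$.
\end{proof}

\subsection{From conductances to graphs}

\begin{lem}\label{lem:round}
Let $\Phi,w:X\to(0,\infty)$ satisfy $\Delta_c\Phi\ge w$ for some conductance $c$. Let $(x_i)_i$ be finitely or countably many vertices with $\sum_i\Phi(x_i)<\infty$. Then simple random walk on some thickening of $X$ satisfies
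$$\sum_i\E_{x_i}\sum_{k\ge0}w(Z_k)<\infty .$$
\end{lem}

\begin{proof}
Let $N\ge\sup c$ be an integer, and let $c$ vanish at distances larger than $R$. Consider the box of all conductances $c'$ with values in $[1,N]$ on edges, in $[0,N]$ on the other pairs at distance at most $R$, and $0$ elsewhere. For finite $V\subset X$ let $g^V_{c'}$ be the inverse of $\Delta_{c'}$ on $V$, with zero boundary values. It is a non-negative matrix which increases with $V$. Put
$$S_V(c')=\sum_{i\,:\,x_i\in V}(g^V_{c'}w)(x_i).$$
By the maximum principle $g^V_cw\le\Phi$, so $S_V(c)\le\sum_i\Phi(x_i)$.

The function $S_V$ depends on finitely many coordinates. Increasing one of them by $u\ge0$ adds a matrix $uvv^{T}$ to a positive definite matrix $A$, and
$$(A+uvv^T)^{-1}=A^{-1}-\frac{u}{1+u\,v^TA^{-1}v}\,A^{-1}vv^TA^{-1}.$$
So $S_V$ is monotone in each coordinate when the others are fixed. Hence some corner $c_V$ of the box has $S_V(c_V)\le S_V(c)$.

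Let $c'$ be a pointwise limit of $c_V$ along a sequence of sets increasing to $X$. It is integer valued. For each finite $V_0$ and all late $V$ in the sequence,
$$S_{V_0}(c')=S_{V_0}(c_V)\le S_V(c_V)\le\sum_i\Phi(x_i).$$
The expected number of visits to $y$ before leaving $V_0$, starting at $x$, is $g^{V_0}_{c'}(x,y)\sum_zc'(y,z)$. The last factor is bounded, and the lemma follows.
\end{proof}

\section{Bounded harmonic functions on focal graphs}\label{sec:focal}

Throughout this section $X$ is focal, and $o$ is a base vertex. After adding a constant to $\theta$ and rescaling $\varrho$ we may assume $\theta(o)=0$.

\subsection{Routes and gates}

By (F1), (F2) and a geometric series, there is $C_0\ge1$ such that for all $x\sim y$ and $j\ge0$,
$$|\theta(x)-\theta(y)|\le C_0,\qquad\varrho(x,y)\le C_0e^{-\theta(x)},\qquad\varrho(x,b^jx)\le C_0e^{-\theta(x)}.$$
Summing along a geodesic gives, for all $x,y$,
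\begin{equation}\label{eq:far}
\varrho(x,y)\le e^{2C_0d(x,y)-\theta(y)} .
\end{equation}
Say that $z$ \textbf{points at} $y$ if $\varrho(z,y)\le(C_0+1)e^{-\theta(z)}$.

Take $R$ from (F3) for $s=C_0+1$. Partition $X$ into \textbf{blocks} of bounded diameter, each containing a ball of radius $R$; the Voronoi cells of a maximal $(2R+1)$-separated set will do. Let $B$ bound the sizes of the blocks. By (F3) and the triangle inequality,
\begin{equation}\label{eq:miss}
\text{for every $y$, each block has a vertex which does not point at $y$.}
\end{equation}
Choose $C_1\ge C_0$ so that $|\theta(x)-\theta(y)|\le C_1$ and $\varrho(x,y)\le C_1e^{-\theta(x)}$ for $x,y$ in the same block. Put $C_2=C_1+C_0e^{C_1}$, and fix an integer $H>3C_1$ with
\begin{equation}\label{eq:H}
\sum_{j\ge1}(j+1)C_2e^{-j(H-2C_1)}\le\tfrac12 .
\end{equation}

We consider two kinds of moves. A \textbf{slip} is a move along an edge of $X$. A \textbf{jump} is a move from $x$ to $b^Hz$, where $z$, the \textbf{gate} of the jump, is any vertex in the block of $x$. A jump raises the height by at least $H-C_1\ge1$. Let $K_0$ bound the $d$-length of all moves. A \textbf{route} is a finite sequence of consecutive moves. A jump in a route is \textbf{good} if every segment of the route beginning with this jump has at least as many jumps as slips.

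\begin{lem}\label{lem:gate}
In any route, the number of jumps which are not good is at most the number of slips.

Suppose a route ends at $y$ and has a good jump with gate $z$, which is the $j$-th jump from the end. Then the route never returns to the block of $z$, and
$$\theta(y)\ge\theta(z)+j,\qquad\varrho(z,y)\le(C_0+\tfrac12)e^{-\theta(z)} .$$
\end{lem}

\begin{proof}
Read jumps as opening brackets and slips as closing brackets. A jump which is not good is matched to a slip, and this matching is injective.

Now follow the route from the good jump on. While exactly $i\ge1$ jumps have been made, at most $i$ slips have been made, so the height is at least $\theta(z)+i(H-2C_1)$. As $H-2C_1>C_1\ge1$, this proves the claims on the block and on $\theta(y)$. At most $i+1$ moves start during this period, and a move from $x$ has $\varrho$-length at most $C_2e^{-\theta(x)}$. So \eqref{eq:H} gives $\varrho(b^Hz,y)\le\frac12e^{-\theta(z)}$. Finally $\varrho(z,b^Hz)\le C_0e^{-\theta(z)}$.
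\end{proof}

\subsection{Diverging orbits}

Let $\sigma$ be a permutation of $X$ preserving every block, and put $a=b^H\circ\sigma$. This is an injection. An \textbf{$a$-route} is a route whose jumps all have the form $x\to ax$.

Color the edges of $X$ properly with $2D$ colors. The \emph{word} of a route records, for each move, either that it is a jump or the color of the slip. An $a$-route is determined by its word and its position at any one time. It can be reconstructed from these by looking at $\sigma$ only on the blocks which it visits. The usual bound on binomial coefficients gives the following fact.
\begin{itemize}
\item[($*$)] For all $K,\eps>0$ there is $\eta>0$ such that, for large $N$, at most $e^{\eps N}$ words have at most $KN$ moves and at most $\eta N$ slips.
\end{itemize}

Let $K_1=2C_0K_0+C_1$ and let $\eta\in(0,\frac1{10}]$. Two routes form a \textbf{bad pair of size $N$} if
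\begin{itemize}
\item they start in the same block, and no other block is visited by both;
\item each has between $N$ and $K_1N$ moves, and at most $\eta N$ slips;
\item their endpoints are at distance at most $N/(10C_0)$.
\end{itemize}
The use of the local lemma below resembles its use for non-repetitive colorings in \cite{AGHR}.

\begin{lem}\label{lem:LLL}
There are $\eta$, $N_0$ and $\sigma$ such that no two $a$-routes form a bad pair of size $N\ge N_0$.
\end{lem}

\begin{proof}
Choose $\sigma$ uniformly and independently on each block. Fix a block $Q$ and $N\ge8$. We estimate the expected number of bad pairs $(\gamma,\gamma')$ of $a$-routes, of size $N$, in which $\gamma$ visits $Q$.

Fix the two words, and the time and place of a visit of $\gamma$ to $Q$. Reconstruct $\gamma$, if it exists, revealing $\sigma$ only on blocks which it visits. Let $x$ be its endpoint. There are at most $B$ choices for the start of $\gamma'$. Fix one, and follow the second word, revealing $\sigma$ on a block when a jump is first made from it. Call a jump of $\gamma'$ \emph{tested} if it is good, is the $j$-th jump from the end with $j\ge N/5+1$, and is made from a block not yet revealed. Whether a jump is tested is known before its gate is revealed, and the gate of a tested jump is uniform in its block. By \eqref{eq:miss}, it points at $x$ with conditional probability at most $1-1/B$.

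Suppose the pair is bad, and let $y$ be the endpoint of $\gamma'$. For the gate $z$ of a tested jump, \eqref{eq:far} and Lemma \ref{lem:gate} give
$$\varrho(x,y)\le e^{N/5-\theta(y)}\le\tfrac12e^{-\theta(z)},$$
and hence $z$ points at $x$.

We next count the tested jumps in a bad pair. There are at least $N-\eta N$ jumps in $\gamma'$, of which at most $\eta N$ are not good. By Lemma \ref{lem:gate}, a good jump is the last jump from its block. If this block was already revealed, then it is the initial block, or $\gamma'$ has earlier made a jump from it which was not good. This excludes at most $\eta N+1$ further jumps. So at least
$$N-3\eta N-1-(N/5+1)\ge N/4$$
jumps are tested. The pair is therefore bad with probability at most $e^{-N/(4B)}$.

Sum over all the choices made, and over the two roles of the routes. By ($*$), if $\eta$ is small and $N$ is large, the expected number of bad pairs of $a$-routes of size $N$ which visit $Q$ is at most $e^{-N/(5B)}$.

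For each $N\ge N_0$ and each bad pair of routes of size $N$, let $A$ be the event that both are $a$-routes. It depends on at most $4K_1N$ blocks. Put $u_A=\Pr[A]\,e^{N/(10B)}$. The sum of $u_A$ over the events involving a given block is at most $\kappa=\sum_{N\ge N_0}e^{-N/(10B)}$. Take $N_0$ so large that $\kappa\le1/(80K_1B)$. Then, with the product taken over the events $A'$ sharing a block with $A$,
$$u_A\prod_{A'}(1-u_{A'})\ge u_A\,e^{-8K_1N\kappa}\ge\Pr[A].$$
This is the hypothesis of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, so any finitely many of the events can be avoided. By compactness, all of them can.
\end{proof}

Fix such a $\sigma$, and with it the map $a$. The function $T$ in the next lemma is the length of a queue, which every slip lengthens by $\Lambda$ and every jump shortens by one.

\begin{lem}\label{lem:sparse}
For every $\eps>0$ there is a Lipschitz function $T:X\to\{0,1,2,\dots\}$ such that:
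\begin{enumerate}
\item $T(ax)\le\max\{T(x)-1,0\}$ for all $x$, and $\theta\ge0$ on $\{T=0\}$;
\item for all large $r$, every set of diameter at most $r$ has at most $e^{\eps r}$ vertices with $T\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda\ge\max\{4C_1,2K_1/\eta\}$ be an integer. The \emph{load} of a route is the maximum, over its final segments including the empty one, of
$$\Lambda\cdot\#\{\text{slips}\}-\#\{\text{jumps}\}.$$
Let $T(x)$ be the least load of an $a$-route from $o$ to $x$, and let $\gamma_x$ attain it. Appending a slip raises the load by $\Lambda$, so $T$ is $\Lambda$-Lipschitz. Appending a jump lowers a positive load by $1$, and keeps a zero load. A route of load $0$ has at least $\Lambda$ jumps per slip, so it does not lose height. This proves (1).

Let $r\ge N_0$, and suppose that $T(x)$, $T(y)$ and $d(x,y)$ are at most $r$. Consider the last time at which $\gamma_y$ is in a block visited by $\gamma_x$. Let $\gamma'$ be the part of $\gamma_y$ from this time on, and let $\gamma$ be the part of $\gamma_x$ from a visit to this block on. These routes start in the same block and share no other block. Let $N\le N'$ be their numbers of moves, in increasing order.

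A final segment of $\gamma_x$ or $\gamma_y$ with $m$ moves has at most $(m+r)/\Lambda$ slips. So the height it gains is between $(m-r)/2$ and $C_0K_0m$. The gains of $\gamma$ and $\gamma'$ differ by at most $C_1+C_0r$. Hence
$$N'\le2C_0K_0N+5C_1r .$$
If $N\ge10C_0r$, then $N'\le K_1N$, each route has at most $2K_1N/\Lambda\le\eta N$ slips, and we have a bad pair. So $N<10C_0r$, and $N'\le K_2r$ with $K_2=10C_0K_1$.

Thus, given $x$, the vertex $y$ is determined by the length of $\gamma$, by one vertex of the block where $\gamma$ starts, and by a word with at most $K_2r$ moves and at most $(K_2+1)r/\Lambda$ slips. Since $K_2$ does not depend on $\Lambda$, (2) follows from ($*$) when $\Lambda$ is large.
\end{proof}

\subsection{A weighted isoperimetric inequality}

Fix $T$ as in Lemma \ref{lem:sparse}, for $\eps=1/(8BK_0)$. Let $n$ be a large integer and put $t=n+T$.

A set with little boundary contains a branching family of routes, and so it cannot be sparse. This idea comes from Erschler's lower bound on the F\o lner functions of wreath products \cite{Ers}.

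\begin{lem}\label{lem:hardy}
For every $A\ge1$ there is $C$ such that the following holds for all large $n$. Suppose that $w:X\to(0,\infty)$ satisfies
\begin{equation}\label{eq:temp}
w(x)\le Aw(y)\qquad\text{whenever }d(x,y)\le K_0t(y).
\end{equation}
Then for every finite $U$,
$$\sum_Uw\le C\sum_{\partial_aU}tw+C\sum_{\partial U}w .$$
\end{lem}

\begin{proof}
Call a vertex \emph{free} if its block is contained in $U$. Define a Markov chain $(Y_j)_j$ on $X$ as follows. From a free vertex it moves to $az$, with $z$ uniform in the block. From any other vertex $y$ it moves to $ay$. Every move is a jump, and from a free vertex the gate is uniform. Since $a$ is injective, the columns of the transition matrix have sums at most $1$.

Start at $x\in U$, and let $\tau$ be the first $j\ge0$ such that
\begin{itemize}
\item[(a)] $Y_{j+1}\notin U$, or
\item[(b)] at least half of $Y_0,\dots,Y_j$ are not free.
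\end{itemize}
This time is finite, because the height increases, and $Y_\tau\in U$.

Suppose $\tau=N$ and $Y_N=y$. Then at least $N/2$ of the first $N$ jumps start at free vertices. There are no slips, so all these jumps are good, and their gates point at $y$ by Lemma \ref{lem:gate}. By \eqref{eq:miss},
$$\Pr_x[\tau=N,\ Y_N=y]\le e^{-N/(2B)} .$$
The possible $y$ form a set of diameter at most $2K_0N$. For large $N$, Lemma \ref{lem:sparse} therefore gives $\Pr_x[\tau=N,\ T(Y_N)\le N]\le e^{-N/(4B)}$. Summing over $N>n$, we see that $\Pr_x[\tau\le t(Y_\tau)]\ge\frac12$ when $n$ is large. On this event $w(x)\le Aw(Y_\tau)$, by \eqref{eq:temp}. Thus
$$\sum_Uw\le2A\sum_{y\in U}w(y)\big(m_1(y)+m_2(y)\big),$$
where $m_1(y)$ and $m_2(y)$ are the contributions of (a) and of (b) to
$$\sum_{x\in U}\Pr_x[Y_\tau=y,\ \tau\le t(y)].$$

By the bound on column sums, $m_1(y)\le t(y)+1$. Also $m_1(y)=0$ unless the block of $y$ meets $\partial_aU$.

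For $m_2$, give free vertices the score $+1$ and the other vertices the score $-1$. Suppose that (b) first holds at time $N$. Then $Y_N$ is not free. Moreover, either $N=0$, or the scores of $Y_0,\dots,Y_N$ sum to $0$ while all shorter non-empty initial sums are positive. Run the sub-Markov chain with the transposed matrix from $y$. Then $m_2(y)$ is at most the expected number of $N$ for which its first $N$ moves, read backwards, form such a path. Two values $N'>N\ge1$ cannot both qualify, since then the first $N'-N$ scores of the longer path would sum to $0$. So $m_2(y)\le2$. Also $m_2(y)=0$ unless the block of $y$ meets both $U$ and its complement.

Each $y$ which contributes is thus within a bounded distance of a vertex $z$ of $\partial_aU$, or of $\partial U$, respectively. For large $n$ we have $w(y)\le Aw(z)$ and $t(y)+1\le2t(z)$. Each $z$ is used a bounded number of times, and the lemma follows.
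\end{proof}

\subsection{The Lyapunov function}

\begin{proof}[Proof of Theorem \ref{thm:focal}]
In Step I, all implied constants are independent of $n$.

\textbf{Step I: a superharmonic function.}
For real $u\ge n$ and $v$ put
$$\phi(u,v)=\frac{n^3}{\max\{u,v\}}+\frac{u^4}{\max\{u,v\}^2},\qquad\omega(u,v)=\frac{u^3}{\max\{u,v\}^2}.$$
Differentiating separately in the regions $u>v$ and $u<v$, we find
\begin{equation}\label{eq:der}
\omega\le\partial_u\phi\le4\omega,\qquad0\le-\partial_v\phi\le3\omega,\qquad-\partial_v\phi(n,v)\ge\omega(n,v)\ \text{ for }v>n .
\end{equation}
Define functions on $X$ by $h=n+\theta$, $\ell=\max\{t,h\}$ and
$$\Phi=2\phi(t,h),\qquad W=\omega(t,h)=\frac{t^3}{\ell^2},\qquad w=\frac Wt=\frac{t^2}{\ell^2}.$$
We check the hypotheses of Lemma \ref{lem:flow}. The functions $t,h,\ell$ have a Lipschitz constant $\lambda\ge1$ independent of $n$, and $\ell\ge t\ge n$. So over a bounded distance $\log W$ changes by $O(1/t)$. With \eqref{eq:der}, this gives (ii).

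We have $h(ax)\ge h(x)+1$. If $T(x)\ge1$, then $t(ax)\le t(x)-1$. If $T(x)=0$, then $t(ax)=t(x)=n\le h(x)$. In both cases \eqref{eq:der} gives $\Phi(x)-\Phi(ax)\ge W(x)$ for large $n$. Also $w\le W/n$.

To check \eqref{eq:temp}, let $d(x,y)\le K_0t(y)$. Then $t(x)\le(1+\lambda K_0)t(y)$. If $\ell(y)\ge2\lambda K_0t(y)$, then $\ell(x)\ge\ell(y)/2$, and so $w(x)=O(w(y))$. Otherwise $w(y)\ge(2\lambda K_0)^{-2}$, while $w(x)\le1$. So Lemma \ref{lem:hardy} applies, and
$$\sum_Uw\le C\sum_{\partial_aU}W+\frac Cn\sum_{\partial U}W .$$
Thus (i)--(iii) hold with $K$ independent of $n$ and with $\delta=O(1/n)$. Fix $n$ large. Lemma \ref{lem:flow} gives a conductance with $\Delta_c\Phi\ge w$. Note that
\begin{equation}\label{eq:w}
w\ge\big(1+\max\{\theta,0\}\big)^{-2}.
\end{equation}

\textbf{Step II: a boundary.}
Let $\widehat X$ be the metric completion of $(X,\varrho)$. Fix $x\in X$. By (F1), the orbit $a^jx$ converges to a point $\zeta(x)\in\widehat X$, and $\varrho(x,\zeta(x))\le C_3e^{-\theta(x)}$ for a constant $C_3$. Along the orbit $T$ is eventually $0$ and $\theta\to\infty$, so $\Phi(a^jx)\to0$.

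The set $\zeta(X)$ is infinite. Indeed, apply (F3) with $s=C_3$ to the ball around a vertex $x$. We obtain $p,q$ with $0<\varrho(\zeta(p),\zeta(q))=O(e^{-\theta(x)})$, and $\theta(x)$ can be arbitrarily large.

Choose a sequence $(x_i)_i$ which contains infinitely many points of every forward orbit of $a$, and has $\sum_i\Phi(x_i)<\infty$. Let $X'$ be the thickening given by Lemma \ref{lem:round}, let $(Z_k)_k$ be its simple random walk, and let $S=\sum_kw(Z_k)$. Then $\sum_i\E_{x_i}S<\infty$. By irreducibility, $S<\infty$ a.s.\ from every starting point. By \eqref{eq:w} we get $\theta(Z_k)\to\infty$ and $\sum_ke^{-\theta(Z_k)}<\infty$. So by (F1), $Z_k$ converges a.s.\ to a point $Z_\infty\in\widehat X$.

For a bounded Lipschitz function $f$ on $\widehat X$, the function $h_f(x)=\E_xf(Z_\infty)$ is bounded and harmonic on $X'$. If $S<1$, then \eqref{eq:w} gives $\theta(Z_k)>0$ and $e^{-\theta(Z_k)}\le2w(Z_k)$ for all $k$, so that $\varrho(Z_0,Z_\infty)=O(S)$. Since $\E_{x_i}S\to0$, it follows that $h_f(x_i)-f(x_i)\to0$. Taking $x_i$ in the orbit of $x$, we see that $h_f$ determines $f(\zeta(x))$. As $\zeta(X)$ is infinite, $\dim\HF_0(X')=\infty$.

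\textbf{Step III: positive speed.}
Now take instead $\Phi=t^2-n\theta$, $W=t$ and $w=1$. The drop $\Phi(x)-\Phi(ax)$ is at least $2t(x)-1$ if $T(x)\ge1$, and at least $n$ if $T(x)=0$. So it is at least $W(x)$. Conditions (ii) and \eqref{eq:temp} are clear. For large $n$, Lemmas \ref{lem:hardy} and \ref{lem:flow} give a conductance with $\Delta_c\Phi\ge1$. Its walk satisfies $\E\,\Phi(Z_k)\le\Phi(Z_0)-\kappa k$ for some $\kappa>0$. Hence $n\,\E\,\theta(Z_k)\ge\kappa k-\Phi(Z_0)$, and $\theta$ is Lipschitz.
\end{proof}

\section{From groups to focal graphs}\label{sec:groups}

\subsection{Connected groups}

As in \cite{PY}, the height comes from an affine quotient.

\begin{proof}[Proof of Lemma \ref{lem:connected}]
By the Gleason--Yamabe theorem \cite{MZ}, the quotient of our group by some compact normal subgroup is a connected Lie group. Every connected Lie group is quasi-isometric to a triangulable one, that is, to a simply connected solvable Lie group in which all operators $\ad A$ have real eigenvalues \cite[Lemma 6.7]{Cor}. So we may assume that $G$ is triangulable, with a left invariant Riemannian metric. Its growth is not polynomial, so its Lie algebra $\g$ is not nilpotent.

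\textbf{Step I: an affine quotient.}
By Engel's theorem some $\ad A$ has a non-zero eigenvalue. Replacing $A$ by $-A$ if necessary, $\operatorname{tr}\ad A\le0$, and then $\ad A$ has a negative eigenvalue. The ideal $\n=[\g,\g]$ is nilpotent. The non-zero eigenvalues of $\ad A$ occur on $\n$, and they are sums of eigenvalues on $\n/[\n,\n]$. So one of the latter is negative.

The action of $\g$ on $\n/[\n,\n]$ is commutative, with real eigenvalues. The generalized eigenspace of this negative eigenvalue is therefore a direct summand, and it has a one-dimensional quotient module. We obtain a quotient of $\g$ whose derived algebra is a line $\R V$, with $[\,\cdot\,,V]=\alpha(\cdot)V$ and $\alpha(A)<0$. In this quotient, the centralizer of $A$ is an abelian complement to $\R V$. So $\g$ surjects onto the affine algebra of the line. As $G$ is simply connected, we get a surjective homomorphism
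$$g\longmapsto\big(z\mapsto e^{-\theta(g)}z+\xi(g)\big)$$
onto the orientation preserving affine group, with $\theta(\exp A)>0$.

\textbf{Step II: tiles of equal measure.}
Partition $G$ into the Voronoi cells of a maximal $2$-separated set, and join two cells if they are within distance $1$. This graph is infinite and connected, with degrees at most some $D$. Normalize left Haar measure so that every cell has measure greater than $D$.

On such a graph, every $\R/\Z$-valued function is the divergence of an $\R/\Z$-valued flow. (On a finite set, send each value along a path leaving the set; then use compactness.) So by transferring a set of measure less than $1$ across each edge, we can make the measure of every cell a positive integer. Cutting the cells up, we get a partition of $G$ into Borel \emph{tiles} of measure $1$ and bounded diameter.

Let $X$ consist of one point from each tile, two points being adjacent if their tiles are within distance $1$. This graph has bounded degree and is quasi-isometric to $G$.

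\textbf{Step III: $X$ is focal.}
Use the height $\theta$ and $\varrho(x,y)=|\xi(x)-\xi(y)|$. Since $\xi(xu)-\xi(x)=e^{-\theta(x)}\xi(u)$, (F1) holds. For (F3), choose $u$ mapping to a long translation, and take $p=x$ and $q$ in the tile of $xu$.

For (F2) let $g=\exp(kA)$ with $k>0$. Right multiplication by $g$ multiplies left Haar measure by $e^{-k\operatorname{tr}\ad A}\ge1$. So the right translate of any $j$ tiles meets at least $j$ tiles. By Hall's marriage theorem there is an injection $b$ of the tiles such that $b(P)$ meets $Pg$. It has bounded displacement, and it raises $\theta$ by at least $1$ when $k$ is large.
\end{proof}

\subsection{Elementary amenable groups}

Call a finitely generated group $\Gamma$ \emph{focal} if it has a homomorphism $\theta:\Gamma\to\R$, a pseudo-metric with $\varrho(gx,gy)=e^{-\theta(g)}\varrho(x,y)$, and sequences $p_j,q_j$ with
$$\theta(p_j),\theta(q_j)\to\infty,\qquad\liminf_j\varrho(p_j,q_j)>0 .$$
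Its Cayley graphs are then focal: $b$ is a right translation, and (F3) is witnessed by left translates of the pairs $p_j,q_j$. If $\Gamma$ has finite index in $G$, then the Cayley graphs of $G$ are focal too. Indeed, write elements of $G$ as $gu$, with $g\in\Gamma$ and $u$ in a fixed transversal, let $\theta$ and $\varrho$ ignore $u$, and put $b(gu)=b(g)u$.

\begin{proof}[Proof of Lemma \ref{lem:EA}]
Let $G$ be finitely generated and elementary amenable, with no focal subgroup of finite index. We show that $G$ is virtually nilpotent.

\textbf{Step I: virtually solvable quotients of $G$ are virtually nilpotent.}
Suppose not. By a theorem of Groves \cite{Groves}, in the form given in \cite[Section 3.2]{MY}, some finite index subgroup $\Gamma$ of $G$ maps to the affine group of a field, with an image which is not virtually abelian. We may take the field finitely generated. Some $g\in\Gamma$ has a multiplier which is not a root of unity, since otherwise the group of multipliers would be finite. By \cite[Lemma 4.1]{Tits}, the field has an absolute value for which $g$ or $g^{-1}$, say $g$, is a contraction. The image is not abelian, so some $u\in\Gamma$ moves the fixed point of $g$. Let $e^{-\theta}$ be the absolute value of the multiplier, and put $\varrho(x,y)=|x(0)-y(0)|$, $p_j=g^j$ and $q_j=ug^j$. Then $\Gamma$ is focal, a contradiction.

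\textbf{Step II: if $\Gamma\le G$ has finite index, then all terms $\Gamma=\Gamma_1\ge\Gamma_2\ge\cdots$ of its lower central series are finitely generated.}
Suppose that $M=\Gamma_k$ is finitely generated and $\Gamma_{k+1}$ is not. The theorem of Bieri, Neumann and Strebel (\cite[Theorem B1]{BNS}; see \cite{Str} for this formulation) gives a non-zero homomorphism $\theta:M\to\R$, vanishing on $\Gamma_{k+1}$, such that $\{\theta\ge0\}$ spans a disconnected subgraph of the Cayley graph of $M$.

For $p,q\in M$ let $\beta(p,q)$ be the supremum, over paths from $p$ to $q$, of the minimum of $\theta$ on the path. Then
$$\beta(p,q)\ge\min\{\beta(p,z),\beta(z,q)\},\qquad\beta(mp,mq)=\beta(p,q)+\theta(m).$$
Take $p_0,q_0$ in different components of $\{\theta\ge0\}$ and a generator $s$ with $\theta(s)>0$. Put $p_j=p_0s^j$ and $q_j=q_0s^j$, so that $\beta(p_j,q_j)\le0$. Setting $\varrho(p,q)=e^{-\beta(p,q)}$ for $p\ne q$ shows that $M$ is focal. Hence $k\ge2$.

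Conjugation by a generator of $\Gamma$ is a bi-Lipschitz automorphism of $M$ which preserves $\theta$. So it changes $\beta$ by at most a constant $C$. Therefore, for $m\in M$,
$$|\beta(mp_jm^{-1},mq_jm^{-1})-\beta(p_j,q_j)|\le C|m|_\Gamma,$$
where $|m|_\Gamma$ is the word length in $\Gamma$. As $j\to\infty$, both $\beta(mp_j,mp_jm^{-1})$ and $\beta(mq_j,mq_jm^{-1})$ tend to infinity. So for large $j$ the first term equals $\beta(mp_j,mq_j)$, and we conclude that $|\theta(m)|\le C|m|_\Gamma$.

For $g_1,\dots,g_k\in\Gamma$, the commutator $[g_1^r,\dots,g_k^r]$ has length $O(r)$ in $\Gamma$, and its height is $r^k\theta([g_1,\dots,g_k])$. Since $k\ge2$, $\theta$ vanishes on all the elements $[g_1,\dots,g_k]$. They generate $\Gamma_k/\Gamma_{k+1}$, so $\theta=0$, a contradiction.

\textbf{Conclusion.}
If $N\lhd G$ and $G/N$ is virtually nilpotent, then $\Gamma_k\le N\le\Gamma$ for some finite index subgroup $\Gamma$ and some $k$. So $N$ is finitely generated, by Step II.

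We use the following description of elementary amenable groups \cite[Section 3]{KLM}. They form the union of subgroup-closed classes $\mathcal X_\nu$, indexed by ordinals. Here $\mathcal X_0$ is the class of trivial groups, and unions are taken at limit ordinals. A group is in $\mathcal X_{\nu+1}$ if it has a normal subgroup which is locally in $\mathcal X_\nu$, with a finitely generated virtually abelian quotient.

Let $\nu$ be least such that $G/N$ is virtually nilpotent for some normal subgroup $N\in\mathcal X_\nu$. Suppose $\nu>0$. Then $\nu$ is a successor, and $N/L$ is virtually abelian for some $L\lhd N$ which is locally in $\mathcal X_{\nu-1}$. As $N$ is finitely generated, it has a characteristic subgroup $N_1$ of finite index with $N_2=[N_1,N_1]\le L$. The group $G/N_2$ is virtually polycyclic, hence virtually nilpotent by Step I. So $N_2$ is finitely generated, and therefore lies in $\mathcal X_{\nu-1}$. This contradicts the choice of $\nu$. Thus $\nu=0$, and $G$ is virtually nilpotent.
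\end{proof}

\section{The Grigorchuk group}\label{sec:grig}

When F\o lner sets have very large diameter, the second and third steps of our argument can be skipped. Write $|x|=d(o,x)$.

\begin{thm}\label{thm:iso}
Suppose that $X$ has a Lipschitz function $\theta$ and a bijection $b$ of bounded displacement with $\theta(bx)\ge\theta(x)+1$. Suppose also that for some $\alpha\in(0,1)$ and $C$, and all finite $U$,
\begin{equation}\label{eq:iso}
\sum_{x\in U}(1+|x|)^{-\alpha}\le C|\partial U| .
\end{equation}
Then $X$ has a thickening which is not Liouville.
\end{thm}

\begin{proof}
Fix $\gamma\in(\alpha,1)$, put $\kappa=(1-\gamma)/4$, and choose $\eps>0$ with $\eps\, d(x,bx)\le\kappa$ for all $x$. For large $n$ define
$$\rho=n+\eps|x|+|\theta|,\quad\psi=\theta\rho^{-\gamma},\quad\Phi=\rho^2e^{-\psi},\quad W=\kappa\rho^{-\gamma}\Phi,\quad w=\rho^{-\gamma}W .$$
Regard $\psi$ as a function of $\theta$ and of $\eps|x|$. Its first partial derivative lies in $[4\kappa\rho^{-\gamma},\rho^{-\gamma}]$, and its second has absolute value at most $\rho^{-\gamma}$. So for large $n$ we have $\psi(bx)-\psi(x)\ge2\kappa\rho(x)^{-\gamma}$. Since $\rho^2$ changes by a factor $1+O(1/\rho)$, it follows that $\Phi(x)-\Phi(bx)\ge W(x)$. Over a bounded distance, $\log\Phi$ and $\log W$ change by $O(\rho^{-\gamma})$. This gives (i) and (ii) of Lemma \ref{lem:flow} for $a=b$, with $K$ independent of $n$.

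Apply \eqref{eq:iso} to the level sets of $f=W\mathbf 1_U$ and integrate. With constants independent of $n$, we get
$$n^{\gamma-\alpha}\sum_Uw\le\sum_U\rho^{-\alpha}W\le C'\sum_{x\sim y}|f(x)-f(y)|\le C''\sum_{\partial U}W+C''\sum_Uw .$$
For large $n$ this implies (iii). By Lemmas \ref{lem:flow} and \ref{lem:round}, there is a thickening $X_+$ on which $\sum_kw(Z_k)<\infty$ a.s. Since $w\ge\kappa e^{-\max\{\theta,0\}}$, we have $\theta(Z_k)\to+\infty$ a.s.\ on $X_+$. The same argument for $-\theta$ and $b^{-1}$ gives a thickening $X_-$ on which $\theta(Z_k)\to-\infty$ a.s.

Add to $X$ the new edges of $X_+$ which lie in $\{\theta>0\}$, and the new edges of $X_-$ which lie in $\{\theta<0\}$. For large $r$, the walk on this graph has the same transition probabilities as the walk on $X_+$ while it is in $\{\theta>r\}$. From some starting point, the latter stays in $\{\theta>r\}$ forever with positive probability. So the event $\theta(Z_k)\to+\infty$ has positive probability, and likewise the event $\theta(Z_k)\to-\infty$. By L\'evy's zero-one law, the bounded harmonic function $x\mapsto\Pr_x[\theta(Z_k)\to+\infty]$ is not constant.
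\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grig}]
The hypotheses of Theorem \ref{thm:iso} do not depend on the generating set, so we check them for the standard one. We refer to \cite[Chapter VIII]{Harpe} for the basic facts. The group acts on the binary tree, transitively on each level. It is generated by the involutions $\mathsf a$, which swaps the two halves, and $\mathsf b=(\mathsf a,\mathsf c)$, $\mathsf c=(\mathsf a,\mathsf d)$, $\mathsf d=(1,\mathsf b)$. The group $\langle\mathsf a,\mathsf d\rangle$ is dihedral of order $8$, and $\mathsf{ab}$ has order $16$.

The Schreier graph of the orbit of the ray $\omega=000\cdots$ is a two-sided line, with loops and double edges \cite{Vor}. Identify it with $\Z$, and let $\theta(g)$ be the position of $\omega g$. Choose a generator $s_j$ carrying $j$ to $j+1$. Then $b(g)=gs_{\theta(g)}$ is a bijection which raises $\theta$ by $1$.

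It remains to prove \eqref{eq:iso}. Consider Lysenok's substitution
$$\mathsf a\mapsto\mathsf{aca},\qquad\mathsf b\mapsto\mathsf d,\qquad\mathsf c\mapsto\mathsf b,\qquad\mathsf d\mapsto\mathsf c .$$
It sends a word $u$ to a word representing $(u',u)$, with $u'\in\langle\mathsf a,\mathsf d\rangle$. So it sends $u^4$ to a fourth power representing $(1,u^4)$. Applying it $k$ times to $(\mathsf{ab})^8$, we get an involution of length at most $16\cdot2^k$, supported below a single vertex of level $k$. Conjugating, we get such an involution $g_v$ for every vertex $v$ of level $k$, of length at most $18\cdot2^k$. These are independent generators of a subgroup $(\Z/2\Z)^{2^k}$.

A set of $m$ vertices of a hypercube spans at most $\frac12m\log_2m$ edges. Applied in every coset, this gives $\sum_v|U\cap Ug_v|\le|U|\log_2|U|$. Take the least $k$ with $2^k\ge2\log_2(2|U|)$. Then for some $v$, at least half of the $x\in U$ have $xg_v\notin U$. Hence
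$$|U|/2\le18\cdot2^k\,|\partial U|\le72\log_2(2|U|)\,|\partial U| .$$

By Grigorchuk's theorem \cite{Grig}, balls of radius $r$ have at most $\exp(C(1+r)^\alpha)$ elements, for some $\alpha<1$. So at most $\sqrt{2|U|}$ elements $x$ have $C(1+|x|)^\alpha\le\frac12\log(2|U|)$. Therefore
$$\sum_{x\in U}(1+|x|)^{-\alpha}\le\sqrt{2|U|}+\frac{2C|U|}{\log(2|U|)}=O(|\partial U|),$$
which is \eqref{eq:iso}.
\end{proof}

\end{document}
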